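\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Archimedean Braverman--Kazhdan Schwartz spaces]{Finite-Sum Decomposition of Archimedean Braverman--Kazhdan Schwartz Spaces}
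\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be any parabolic subgroup of a split simply connected group $G$ over $\R$ or $\C$. We prove that the Schwartz space of $P^{\rm der}\backslash G$ defined by good sections equals the sum of Fourier transforms introduced by Braverman and Kazhdan. For maximal $P$, we also prove that the poles of the intertwining operator on the degenerate principal series are bounded by the Braverman--Kazhdan $L$-factor. Both results include the groups of types $E$ and $F$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $G$ be a split, semisimple, simply connected group over a local field $F$, and let $P$ be a parabolic subgroup with Levi factor $M$. The Braverman--Kazhdan space is $X_P^\circ=P^{\rm der}\backslash G$. Its affine closure $X_P$ is a basic example of a singular variety with a Fourier theory. If $Q$ belongs to the set $\cP(M)$ of parabolic subgroups with Levi factor $M$, there is a unitary Fourier transform
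\[
\cF_{P|Q}\colon L^2(X_Q^\circ(F))\longrightarrow L^2(X_P^\circ(F)).
\]

There are two standard constructions of a Schwartz space stable under these transforms. Working over non-archimedean fields, Braverman and Kazhdan \cite{BK99,BK02} took the sum of the spaces $\cF_{P|Q}\cS(X_Q^\circ(F))$. Getz--Liu \cite{GL} and Getz--Hsu--Leslie \cite[\S5]{GHL} instead prescribed the poles of Mellin transforms, using good sections in the sense of Piatetski-Shapiro, Rallis and Ikeda \cite{Ike}. They treated maximal $P$ and allowed archimedean fields. We write $\cS(X_P(F))$ for the second space. Its definition, which makes sense for every $P$, is given in Section~\ref{s3}.

It is not evident that the two constructions agree, or even that $\cS(X_P(F))$ contains $C_c^\infty(X_P^\circ(F))$. For archimedean $F$, Hsu \cite{Hsu1} proved that they agree when $P$ is maximal and $G$ is classical or of type $G_2$. Types $E$ and $F$ were left open, and for this reason they are also excluded from \cite{Hsu2}. We settle the archimedean problem for all types and all parabolic subgroups.

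From now on $F$ is $\R$ or $\C$, and $\cS(X_Q^\circ(F))$ is the usual Schwartz space of the Nash manifold $X_Q^\circ(F)$.

\begin{thm}\label{main1}
For every parabolic subgroup $P$ of $G$,
\[
\cS(X_P(F))=\sum_{Q\in\cP(M)}\cF_{P|Q}\bigl(\cS(X_Q^\circ(F))\bigr).
\]
\end{thm}

The sum is algebraic; no closure is taken.

Our second theorem concerns a simple group $G$ and a maximal parabolic subgroup $P$. A quasi-character $\chi$ of $F^\times$ then defines a degenerate principal series $I_P(\chi)$ and a standard intertwining operator $R(\chi)\colon I_P(\chi)\to I_{\bar P}(\chi)$. Decompose the nilradical of the dual parabolic subalgebra under a principal $\mathfrak{sl}_2$ of the dual Levi subalgebra. Let the irreducible summands have dimensions $2s_i+1$ and central degrees $\ell_i$.

\begin{thm}\label{main2}
Let $G$ be simple and $P$ maximal. Then
\[
\prod_i L(-s_i,\chi^{\ell_i})^{-1}\,R(\chi)
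\]
is holomorphic on the group of quasi-characters of $F^\times$.
\end{thm}

Theorem~\ref{main2} is equivalent to the inclusion $\cS(X_P^\circ(F))\subseteq\cS(X_P(F))$, so for classical groups and $G_2$ it is due to Hsu. Our induction passes through these groups and does not use his theorem.

We describe the proofs. Theorem~\ref{main2} gives one inclusion in Theorem~\ref{main1}. For the other, we observe that the polar sets attached to the various $Q\in\cP(M)$ have no common point. From this we construct a holomorphic partition of unity, bounded in vertical strips. In one variable, decompositions of $L$-spaces with separated poles are due to Jacquet \cite[\S12]{Jac} and Jo--Yadav \cite[\S3]{JY}. An algebraic counterpart for the basic affine space appears in \cite{BBP}.

For Theorem~\ref{main2}, a Bernstein equation moves a hypothetical excess pole to a real point $s>-1$. Its relation with Verma modules goes back to Kashiwara \cite{Kas} and Gyoja \cite{Gyo}. Each maximal Levi subgroup of $M$ then gives an inductive bound for the poles. When one bound is too weak, we use two overlapping Levi subgroups whose excess poles are separated. Comparisons of two reductions were used by Luo \cite{Luo} for $p$-adic intertwining operators and in \cite{JY} for zeta integrals. One point for $G_2(\R)$ and one for $E_8(\R)$ need separate arguments.

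Section~\ref{s2} fixes notation and constructs the Bernstein equation. Section~\ref{s3} introduces the $L$-spaces and the partition of unity. Sections~\ref{s4} and~\ref{s5} contain the proofs of the two theorems, and Section~\ref{s6} gives applications.

\section{Preliminaries}\label{s2}

\subsection{Basic notation}
We write $|\cdot|$ for the normalized absolute value of $F$, and $\ord$ for the order of a pole, which is $0$ at a regular point. The Tate factors are
\begin{align*}
L(t,\chi)&=\Gamma_\R(t+s+\epsilon) &&\text{if }F=\R,\ \chi=|\cdot|^s\operatorname{sgn}^\epsilon,\ \epsilon\in\{0,1\},\\
L(t,\chi)&=\Gamma_\C(t+\max(s,s')) &&\text{if }F=\C,\ \chi(x)=x^s\bar x^{s'},\ s-s'\in\Z,
\end{align*}
where the maximum refers to real parts. In the first case we call $\chi$ even or odd according to $\epsilon$.

Fix a maximal compact subgroup $K$ of $G(F)$ in good position relative to $M$. Let $U_P$ be the unipotent radical of $P$, with Lie algebra $\fu_P$. For a quasi-character $\chi$ of $M^{\rm ab}(F)$, we realize the smooth normalized induction $I_P(\chi)$ in $C^\infty(K)$. Put $\fa_\C^*=X^*(M^{\rm ab})\otimes\C$. Define $\nu(\chi)\in\fa_\C^*$ by $\chi(\lambda(t))=|t|^{\langle\nu(\chi),\lambda\rangle}$ for all cocharacters $\lambda$ and all $t>0$.

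Let $V_k$ be the irreducible $k$-dimensional representation of $\mathfrak{sl}_2$. Under a principal $\mathfrak{sl}_2$ of $M^\vee$ and the center of $M^\vee$, we have
\[
\fu_P^\vee=\bigoplus_i V_{2s_i+1}\otimes\lambda_i,\qquad \lambda_i\in X_*(M^{\rm ab}).
\]
We call the summands \emph{strings}, and set
\[
d_P(\chi)=\prod_iL(1+s_i,\chi\circ\lambda_i).
\]

\subsection{Intertwining operators and Fourier transforms}
For $P,Q\in\cP(M)$, let $R_{Q|P}(\chi)\colon I_P(\chi)\to I_Q(\chi)$ be the standard intertwining operator. With products over the strings of $\fu_P^\vee/(\fu_P^\vee\cap\fu_Q^\vee)$, put
\[
a_{Q|P}=\prod L(-s_i,\chi\circ\lambda_i),\qquad d_{Q|P}=\prod L(1+s_i,\chi\circ\lambda_i),\qquad N_{Q|P}=\frac{d_{Q|P}}{a_{Q|P}}R_{Q|P}.
\]
We write $\doteq$ for equality up to a locally constant factor of absolute value one.

Embed $I_P(\chi)$ in a principal series. The product of the factors $L(1,\cdot)/L(0,\cdot)$ over the coroots of a string telescopes. Hence, apart from $\varepsilon$-factors, $N_{Q|P}$ is a restriction of the Langlands-normalized operator on the principal series \cite[Theorem~2.1 and \S3]{Art}. With the standard additive character $\psi$ and the corresponding measures, it follows that
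\begin{equation}\label{cocycle}
N_{Q'|Q}(\chi)N_{Q|P}(\chi)\doteq N_{Q'|P}(\chi).
\end{equation}
For unitary $\chi$, the adjoint of $N_{Q|P}(\chi)$ is $N_{P|Q}(\chi)$. Thus $N_{Q|P}(\chi)$ is unitary at all its regular unitary points.

The Mellin transform of a function $f$ on $X_P^\circ(F)$ is
\[
f_\chi(g)=\int_{M^{\rm ab}(F)}\delta_P^{1/2}(m)\chi(m)f(m^{-1}g)\,dm.
\]
It identifies $L^2(X_P^\circ(F))$ with the direct integral of the unitary $I_P(\chi)$. The Fourier transform of \cite{BK02,GHL} acts on Mellin transforms by
\begin{equation}\label{fourier}
\cF_{Q|P}(\chi)=\prod\gamma(-s_i,\chi\circ\lambda_i,\psi)\,R_{Q|P}(\chi)\doteq\frac{d_Q(\chi)}{d_P(\chi)}N_{Q|P}(\chi).
\end{equation}
A change of $\psi$ or of the measures alters it by a scalar and a translation in $M^{\rm ab}(F)$. This has no effect on our statements.

\begin{lemma}\label{gallery}
Suppose that Theorem~\ref{main2} holds for the Levi subgroups of relative rank one attached to the walls separating $P$ and $Q$. Then $d_{Q|P}^{-1}N_{Q|P}$ is holomorphic.
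\end{lemma}

\begin{proof}
Along a minimal gallery from $P$ to $Q$, both $R_{Q|P}$ and $a_{Q|P}$ factor into their analogues for adjacent parabolic subgroups. Each adjacent operator is induced from a simple factor of the derived group of the corresponding Levi subgroup. That factor is simply connected.
\end{proof}

\subsection{A Bernstein equation}\label{ss:bern}
In this subsection $G$ is simple and $P$ is maximal. The fundamental weight $\omega$ attached to $P$ identifies $M^{\rm ab}$ with $\mathbb G_m$, and $\lambda_i$ becomes a positive integer $\ell_i$. Write $\rho=\rho_M+\varrho\,\omega$. We drop the subscript $\bar P|P$ from $R,N,a,d$.

Let $V$ be the representation of highest weight $\omega$, with its contravariant form and an orthonormal basis of weight vectors $v_j$. Let $v=v_1$ be the highest one, and put $\Delta(g)=\langle gv,v\rangle$. Up to a constant,
\begin{equation}\label{kernel}
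R(\chi)\varphi(g)=\int_KT_\chi(gk^{-1})\varphi(k)\,dk,\qquad T_\chi=\chi(\Delta)|\Delta|^{-\varrho}.
\end{equation}
Indeed, the integrand is a density on $P\backslash G$, and on $U_{\bar P}\,g$ it is the usual integrand. Consequently $R(\chi)$ and the distribution $T_\chi$ on $G(F)$ have the same pole order.

Let $\mathsf M(z)$ be the scalar generalized Verma module with highest weight $z\omega$ and highest vector $m_z$, normalized to have contravariant norm one. There is a homomorphism $\iota\colon\mathsf M(z+1)\to V\otimes\mathsf M(z)$ with $\iota m_{z+1}=v\otimes m_z$. Put $s=z+\varrho$, and define $u_j(s)\in U(\fu_{\bar P})\otimes\C(s)$ by
\begin{equation}\label{defu}
\langle u_j(s)m_{z+1},y\rangle=\langle v_j\otimes m_z,\iota y\rangle,\qquad y\in\mathsf M(z+1).
\end{equation}
For large integers $z$, pass to the finite-dimensional quotients and take $y={}^tg\,m_{z+1}$. With $r$ denoting right differentiation, we get
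\[
r(u_j(s))\Delta^{z+1}=\langle gv_j,v\rangle\Delta^z.
\]
By rationality in $z$, this holds for formal powers.

Set $\chi^+(x)=x\chi(x)$. For $F=\C$, let $r$ act by holomorphic derivatives. Since $\sum_j\langle g^{-1}v,v_j\rangle\langle gv_j,v\rangle=1$, analytic continuation gives
\begin{align}
\langle gv_j,v\rangle T_\chi&=r(u_j(s))T_{\chi^+},\label{bern1}\\
T_\chi&=\sum_j\langle g^{-1}v,v_j\rangle\, r(u_j(s))T_{\chi^+}.\label{bern2}
\end{align}
For $F=\C$ there are conjugate equations involving $s'$.

\section{$L$-Spaces}\label{s3}

We return to an arbitrary parabolic subgroup. Let $\|\chi\|$ be a norm of the differential of $\chi$.

\begin{defn}
A meromorphic section $\varphi(\chi)\in I_P(\chi)$ is \emph{rapidly decreasing} if the following holds for every $A>0$. There is a nonzero polynomial $p$ on $\fa_\C^*$ such that, on $\|\re\nu(\chi)\|<A$, the section $p(\nu(\chi))\varphi(\chi)$ is holomorphic and its product with each power of $1+\|\chi\|$ is bounded in $C^\infty(K)$.

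The \emph{$L$-space} $\cL_P$ consists of the rapidly decreasing $\varphi$ for which $\varphi/d_P$ is holomorphic. We write $\cE_P$ for its subspace of holomorphic sections.
\end{defn}

For $\varphi\in\cE_P$ one may take $p=1$, by the elementary inequality $|h(\nu)|\le C_p\sup_{\|\nu'-\nu\|\le1}|p(\nu')h(\nu')|$ for holomorphic $h$. As a Nash manifold, $X_P^\circ(F)$ is the product of a compact manifold and a power of $\R_{>0}$. Mellin inversion therefore identifies $\cE_P$ with $\cS(X_P^\circ(F))$.

The operators $R_{Q|P}$ and $\cF_{Q|P}$ preserve rapid decrease. To see this for adjacent $P,Q$, apply \eqref{bern2} until the kernel is continuous on the given strip. The number of steps depends only on the strip, and the coefficients are rational in $s$. The gamma factors have polynomial growth away from their poles, by Stirling's formula.

\begin{defn}
A section $\varphi$ is \emph{good} if $\cF_{Q|P}\varphi\in\cL_Q$ for every $Q\in\cP(M)$. The space $\cS(X_P(F))$ consists of the inverse Mellin transforms of good sections.
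\end{defn}

The inversion is taken along the unitary characters. Since $d_P$ has no poles when $\re\nu(\chi)$ is dominant, the contour can be moved to any dominant real part. For maximal $P$, goodness means that $\varphi/d$ and $R\varphi/a$ are holomorphic and that $\varphi$ and $R\varphi$ are rapidly decreasing. We thus recover the space of \cite[\S5]{GHL}.

Let $\cO$ be the ring of entire functions on $\fa_\C^*$ that are bounded on each strip $\|\re\nu\|\le A$. We regard its elements as functions of $\chi$ through $\nu(\chi)$.

\begin{lemma}\label{interp}
Let $(y_n)_{n\ge1}$ be a sequence in a Fr\'echet space $E$. There is an entire function $h\colon\C\to E$, bounded in vertical strips, with $h(-n)=y_n$ and $h(n)=0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_n$ be increasing seminorms defining $E$. Choose $t_n>0$ with $\|y_n\|_n e^{4n^2-t_n}\le2^{-n}$, and put
\[
h(z)=\sum_{n\ge1}y_n\,e^{(z+n)^2-t_n(z+n)}\,\frac{\sin\pi(z+n)}{\pi(z+n)}.
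\]
Each term is bounded in strips. If $|\re z|\le A$ and $n\ge A+1$, the coefficient of $y_n$ is $O(e^{4n^2-t_n})$. So the series converges uniformly in strips.
\end{proof}

\begin{lemma}\label{division}
Let $z_1,\dots,z_k$ be independent real linear forms on $\fa_\C^*$, where $k\geq1$. Suppose that $h\in\cO$ vanishes wherever all the $z_j$ are negative integers. Then $h=\sum_jh_j$, where $h_j\in\cO$ vanishes wherever $z_j$ is a negative integer.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=1$ being trivial. Complete the $z_j$ to a real coordinate system. Let $E$ be the Fr\'echet space of entire functions of the coordinates other than $z_1$ that are bounded in strips and vanish wherever $z_2,\dots,z_k\in\Z_{<0}$. Apply Lemma~\ref{interp} to $y_n=h(-n,\cdot)\in E$. We obtain $h'\in\cO$ such that $h-h'$ vanishes for $z_1\in\Z_{<0}$. The induction hypothesis applies to $h'$ and $z_2,\dots,z_k$.
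\end{proof}

\begin{prop}[Partition of unity]\label{unity}
There are $g_Q\in\cO$, for $Q\in\cP(M)$, such that $\sum_Qg_Q=1$ and each $g_Qd_Q$ is holomorphic.
\end{prop}

\begin{proof}
For a nonzero cocharacter $\lambda$, let $I_\lambda\subset\cO$ be the ideal of functions that vanish wherever $2\langle\nu,\lambda\rangle\in\Z_{<0}$. The poles of $L(1+s_i,\chi\circ\lambda_i)$ are simple and lie in this set for $\lambda=\lambda_i$. Let $I_Q$ be the product of the $I_{\lambda_i}$ over the strings of $\fu_Q^\vee$. It suffices to prove that $\sum_QI_Q=\cO$.

Suppose that a maximal ideal $\mathfrak m$ contains every $I_Q$. Since $\mathfrak m$ is prime, each $\fu_Q^\vee$ has a weight $\lambda_Q$ with $I_{\lambda_Q}\subseteq\mathfrak m$. No real $\nu$ is negative on all the $\lambda_Q$. Otherwise we could take $\nu$ regular, and it would be positive on $\lambda_Q$ for the $Q$ whose chamber contains it.

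Hence $0$ lies in the convex hull of the $\lambda_Q$. A minimal relation has the form $\sum_{j=0}^kn_j\mu_j=0$, where the $\mu_j$ are among the $\lambda_Q$, the $n_j$ are positive integers, and $\mu_1,\dots,\mu_k$ are independent. Put $z_j=2n_j\langle\nu,\mu_j\rangle$, and take $h$ from Lemma~\ref{interp} with all $y_n=1$. Then $1-h(z_0)\in I_{\mu_0}$. On the other hand, $h(z_0)=h(-z_1-\dots-z_k)$ vanishes when $z_1,\dots,z_k\in\Z_{<0}$. By Lemma~\ref{division}, it lies in $I_{\mu_1}+\dots+I_{\mu_k}$. Thus $1\in\mathfrak m$, a contradiction.
\end{proof}

\section{Proof of Theorem 1.1}\label{s4}

We use Theorem~\ref{main2}, whose proof in Section~\ref{s5} is independent of this section.

\begin{proof}[Proof of Theorem~\ref{main1}]
By \eqref{cocycle} and \eqref{fourier}, we have $\cF_{Q'|Q}\cF_{Q|P}\doteq\cF_{Q'|P}$. So Fourier transforms carry good sections to good sections.

Let $\varphi\in\cE_Q$ and $Q'\in\cP(M)$. Then
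\[
d_{Q'}^{-1}\cF_{Q'|Q}\varphi\doteq d_Q^{-1}N_{Q'|Q}\varphi.
\]
The right side is holomorphic by Lemma~\ref{gallery}, because $d_{Q'|Q}$ is a subproduct of $d_Q$. Hence $\varphi$ is good, and so is $\cF_{P|Q}\varphi$.

Conversely, let $\varphi$ be a good section of $I_P$. With $g_Q$ as in Proposition~\ref{unity}, the section
\[
\cF_{P|Q}^{-1}(g_Q\varphi)\doteq(g_Qd_Q)\cdot d_Q^{-1}\cF_{Q|P}\varphi
\]
is holomorphic. It is rapidly decreasing because $g_Q$ is bounded in strips. It therefore belongs to $\cE_Q$, and
\[
\varphi=\sum_Qg_Q\varphi\in\sum_Q\cF_{P|Q}\,\cE_Q.
\]
Mellin inversion gives the theorem.
\end{proof}

\section{Proof of Theorem 1.2}\label{s5}

We keep the notation of \S\ref{ss:bern} and induct on the rank of $G$. If $P\backslash G$ is the projective space of $\mathrm{SL}_n$, then $\Delta$ is locally a coordinate near its zeros, and the theorem is Tate's. We exclude this case. Thus the rank is at least two, and the theorem is assumed in all smaller ranks.

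Let $\Phi$ be the system of coroots of $G$. \emph{Types and Bourbaki node numbers refer to $\Phi$.} For example, $(F_4,1)$ means that $M^\vee$ has type $C_3$. The \emph{level} of a coroot $\alpha^\vee$ is $\langle\omega,\alpha^\vee\rangle$.

\subsection{Poles of the Bernstein equation}
Let $b(s)=\max_j\ord u_j(s)$ and $\mu_s=s\omega+\rho_M$. Let $D(\mu)=\prod_\gamma\langle\mu,\gamma^\vee\rangle/\langle\rho_M,\gamma^\vee\rangle$, where $\gamma$ runs over the positive roots of $M$. Define
\[
J(s)=\sum_{\substack{\alpha\text{ root of }\fu_P\\ \langle\mu_s,\alpha^\vee\rangle\in\Z_{>0}}}D(s_\alpha\mu_s),\qquad
\kappa(s)=\#\bigl\{i:s_i-\ell_is\in\{0,\dots,\ell_i-1\}\bigr\}.
\]

\begin{lemma}\label{bbound}
We have $b(s)\le J(s+1)$. Moreover, $J(s)=0$ unless $s$ is real and positive, and $J(s)=0$ if $\mathsf M(s-\varrho)$ is simple. For $s\ge0$, we also have $b(s)\le\kappa(s)$.
\end{lemma}

\begin{proof}
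Let $\mathsf M^i$ be the Jantzen filtration of $\mathsf M(s-\varrho)$ in the direction $\omega$. Jantzen's determinant formula \cite{Jan77} gives
\[
\sum_{i>0}\operatorname{ch}\mathsf M^i=\sum_\alpha\sum_{w\in W_M}\det(w)\operatorname{ch}\operatorname{Verma}(ws_\alpha\mu_s-\rho),
\]
with $\alpha$ as in $J(s)$. Grade by the center of $M$, and compare the poles of order $\dim\fu_P$ of the Hilbert series at $1$. Normalize so that $\mathsf M(s-\varrho)$ contributes $1$. The term indexed by $\alpha$ then contributes $D(s_\alpha\mu_s)$, by Weyl's dimension formula. Each nonzero $\mathsf M^i$ contributes $1$, since $\mathsf M(s-\varrho)$ is free of rank one over the domain $U(\fu_{\bar P})$.

Thus $J(s)$ is the largest $i$ with $\mathsf M^i\ne0$. It vanishes for a simple module, and it bounds the pole order of the inverse contravariant form. By \eqref{defu}, $b(s)\le J(s+1)$.

The remaining assertions follow from a Casimir comparison, as in \cite{Vog84}. The sum $J(s)$ is empty for nonreal $s$. If $s\le0$ and $D(s_\alpha\mu_s)\ne0$, then for some $t>0$ we have
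\[
|s_\alpha\mu_s|^2\ge|\rho_M|^2+(s-t)^2|\omega|^2>|\mu_s|^2,
\]
which is impossible.

Now consider $V^*\otimes\mathsf M(z+1)$. It is filtered by generalized Verma modules, one of which is $\mathsf M(z)$. For each of the others, the highest weight plus $\rho$ is $(s+t)\omega+\eta+\rho_M$, where $t>0$ and $\eta\perp\omega$ is $M$-dominant. For $s\ge0$ this has larger norm than $\mu_s$. So the Casimir projector $\Pi(s)$ onto the summand $\mathsf M(z)$ is regular there.

Put $w(s)=\sum_jv_j^*\otimes u_j(s)m_{z+1}$, and let $H(s)$ be the Weyl dimension polynomial of $z\omega$. For large integers $z$, the vector $w(s)$ is singular of weight $z\omega$. Its pairing with $v_1^*\otimes m_{z+1}$ is $1$. Its squared norm is the partial trace over $V$ of the Cartan projection, which is $H(s+1)/H(s)$ by Schur's lemma. Hence, identically in $s$,
\[
w(s)=\frac{H(s+1)}{H(s)}\,\Pi(s)(v_1^*\otimes m_{z+1}).
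\]
Grouping the factors of $H$ into strings gives
\[
\frac{H(s+1)}{H(s)}=\prod_i\prod_{j=0}^{\ell_i-1}\frac{\ell_is+s_i+1+j}{\ell_is-s_i+j}.
\]
Therefore $b(s)\le\kappa(s)$ for $s\ge0$.
\end{proof}

For a $\mathfrak g$-module $\pi$, let $\Dim\pi$ be the Gelfand--Kirillov dimension of $U(\mathfrak g)/\operatorname{Ann}\pi$. We use the following standard facts \cite{Jan83,Vog78}.
\begin{itemize}
\item $\Dim$ does not increase under taking subquotients or tensoring with a finite-dimensional module.
\item For a simple highest weight module, $\Dim$ is twice the Gelfand--Kirillov dimension.
\item If $F=\R$ and $\tau$ has finite length, then $\Dim\Ind_Q^G\tau\le\Dim\tau+2\dim\fu_Q$.
\end{itemize}
We also use a theorem of Barbasch and Vogan \cite{BV}. If $2\mu$ is the neutral element of an even nilpotent orbit in $\mathfrak g^\vee$, then the maximal ideal with infinitesimal character $\mu$ has as associated variety the closure of the dual orbit.

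\begin{lemma}\label{unip}
In the cases below, every nonzero module $\pi$ with infinitesimal character $\mu_{1/2}$ satisfies $\Dim\pi\ge2\dim\fu_P$. Moreover, $J(1/2)=0$.
\[
\begin{array}{c|c|c|c}
\text{case}&S&\text{orbit}&2\dim\fu_P\\\hline
(E_6,2)&1,4,6&E_6(a_3)&42\\
(E_6,4)&4&D_4(a_1)&58\\
(E_7,1)&1,4,6,7&E_7(a_3)&66\\
(E_7,3)&4,7&E_7(a_5)&94\\
(E_8,1)&1,4,7&E_8(a_5)&156\\
(E_8,2)&4,8&E_8(b_6)&184\\
(E_8,5)&5&E_8(a_7)&208\\
(E_8,7)&4,7,8&E_8(b_5)&166\\
(E_8,8)&1,4,6,7,8&E_8(a_3)&114\\
(F_4,2),(F_4,3)&2&F_4(a_3)&40\\
(G_2,1),(G_2,2)&2&G_2(a_1)&10
\end{array}
\]
\end{lemma}

\begin{proof}
Applying simple reflections, one finds that the dominant conjugate of $\mu_{1/2}$ has label $1$ at the nodes in $S$ and $0$ elsewhere. Twice this is the weighted diagram of the listed even orbit. In each row the dual orbit has dimension $2\dim\fu_P$; see \cite[Chapter~13]{Car}. This proves the first assertion. A proper quotient of $\mathsf M(1/2-\varrho)$ has Gelfand--Kirillov dimension less than $\dim\fu_P$. Hence this module is simple.
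\end{proof}

\subsection{Reduction to smaller Levi subgroups}
A \emph{cut} is a Levi subgroup $M_\beta\subset M$ obtained by deleting one simple root $\beta$ of $M$. Let $P_\beta\subset P$ be its standard parabolic subgroup. Then
\[
I_P(\chi)\subset I_{P_\beta}(\chi\,\delta_{P_\beta\cap M}^{-1/2}).
\]
Decompose $\fu_P^\vee$ into strings for $M_\beta$. On a string of level $\ell$, the new inducing character gives $\chi^\ell|\cdot|^c$ for some \emph{shift} $c$. We denote such a string by $V_k[c]$, and call $t=c+(k-1)/2$ its \emph{top}. Put
\[
d_\beta(\chi)=\prod L(1+t,\chi^\ell),
\]
the product being over all these strings.

The shift is the average of $-\langle\rho_M,\alpha^\vee\rangle$ over the irreducible $M_\beta^\vee$-summand containing the string. Replacing $\beta$ by $-w_0^M\beta$ negates all shifts. For example, the standard representation of a factor of type $A_{k-1}$ can be cut as
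\begin{equation}\label{cuts}
V_{k-1}[-\tfrac12]+V_1[\tfrac{k-1}2]\qquad\text{or}\qquad V_{k-1}[\tfrac12]+V_1[-\tfrac{k-1}2].
\end{equation}

\begin{lemma}\label{cut}
For every cut, $\ord N(\chi)\le\ord d_\beta(\chi)$.
\end{lemma}

\begin{proof}
By the telescoping in Section~\ref{s2}, $N(\chi)$ is the restriction of $N_{P'|P_\beta}$, where $P'=(P_\beta\cap M)U_{\bar P}$. The Levi subgroups of relative rank one over $M_\beta$ are proper in $G$. So Lemma~\ref{gallery} applies by induction.
\end{proof}

Call $\chi$ \emph{bad} if $\ord R(\chi)>\ord a(\chi)$. Since $R/a=N/d$, this is equivalent to $\ord N(\chi)>\ord d(\chi)$. Suppose that a bad $\chi$ exists. If $F=\C$, we may assume that $s-s'\ge0$. The operator $R$ is holomorphic far to the right, so we may also assume that $\chi^+$ is not bad. We fix such a $\chi$ for the rest of the section.

\begin{lemma}\label{bad}
The exponent $s$ is real, $s>-1$, and $J(s+1)>0$. If $F=\C$, then $J(s+1)>\kappa(s)$. If $s\ge0$, then $F=\R$, $s\neq0$, and $\kappa(s)>0$.
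\end{lemma}

\begin{proof}
By \eqref{bern2}, $\ord R(\chi)\le\ord a(\chi^+)+b(s)$. Hence $b(s)>\ord a(\chi)-\ord a(\chi^+)$. The right side is nonnegative, and it equals $\kappa(s)$ if $F=\C$. Now apply Lemma~\ref{bbound}. Finally, if $F=\R$, then $N$ has no pole at $s=0$, since it is unitary on the imaginary axis.
\end{proof}

Let $h\in\frac12\Z$ be the value of $\rho_M$ on a coroot of level one, and let $q$ be the order of $s+h$ in $\R/\Z$. Values of $\rho_M$ at level $\ell$, and all tops at that level, are congruent to $\ell h$ modulo $\Z$. So only levels divisible by $q$ contribute to $J(s+1)$ or to the poles of $d$ and $d_\beta$. Since $J(s+1)>0$, level $q$ occurs.

Let $\Phi_q$ consist of the coroots whose level is divisible by $q$. A base is given by the simple coroots of $M$ and the lowest coroot of level $q$. For $q\ge2$, the Borel--de Siebenthal classification shows that an irreducible $\Phi_q$ is one of
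\begin{align*}
&D_n\subset B_n,\quad A_7\subset E_7,\quad D_8\subset E_8,\quad B_4\subset F_4&&(q=2),\\
&A_8\subset E_8,\quad A_2\subset G_2&&(q=3).
\end{align*}

\begin{lemma}\label{integral}
The system $\Phi_q$ is irreducible. Moreover, $\Phi$ is not of type $A$, and the cases $A_7\subset E_7$, $A_8\subset E_8$, $A_2\subset G_2$ do not occur. In particular, $q\le2$ and $s\in\frac12\Z$.
\end{lemma}

\begin{proof}
If $\Phi_q$ is reducible, one of its components belongs to $M$ and acts trivially on all positive levels divisible by $q$. A cut in that component gives $\ord d_\beta(\chi)=\ord d(\chi)$, so $\chi$ is not bad.

In the other listed cases, level $q$ is $V_k\otimes V_l$ with $k\le l$, and it is the only positive level of $\Phi_q$. If $k\ge2$, the second cut in \eqref{cuts} has tops $\frac{l-k}2,\dots,\frac{l+k}2-1$. These are exactly the $s_i$ at this level, so $\chi$ is not bad. If $k=1$, cut $V_l$ in the first way. The only extra factor is $L(\frac{l-1}2,\chi^q)$. It is regular for $s>-1$ when $(l,q)=(7,2)$ or $(8,3)$, and projective space was excluded.

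There remains $(G_2,1)$, with $(l,q)=(2,3)$ and $s\in\{-5/6,-1/6\}$. Here $J(1/6)=0$ and $J(5/6)=3-2=1=\kappa(-1/6)$. By Lemma~\ref{bad}, $F=\R$ and $s=-1/6$. The extra factor forces $\chi$ to be even.

Consider $N_{\bar B|B}(\mu)$ on the spherical principal series, for $\mu$ near $\mu_s$. The positive coroots integral on $\mu_s$ are the coroot $\alpha^\vee$ of $M$, a coroot $\eta^\vee$, and $\gamma^\vee=\alpha^\vee+\eta^\vee$. Their values are $1,-1,0$. Hence
\[
A(\mu)=(\langle\mu,\eta^\vee\rangle+1)N_{\bar B|B}(\mu)
\]
is holomorphic near $\mu_s$.

Let $B'$ be the conjugate of $B$ by $s_\gamma$. On the line $\langle\mu,\gamma^\vee\rangle=0$, the principal series is generically irreducible. So on this line $N_{B'|B}(\mu)$ is left translation by a representative of $s_\gamma$ in $K$, as both operators preserve the normalized spherical vector. Since $s_\gamma\eta^\vee=-\alpha^\vee$, the operator $N_{\bar B|B'}$ does not involve $\eta^\vee$ and is holomorphic at $\mu_s$. By \eqref{cocycle}, $A(\mu_s)=0$.

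Consequently $t\mapsto N_{\bar B|B}(\mu_t)$ is holomorphic at $t=s$. This operator is the averaging map over $K\cap M^{\rm der}(F)$, which maps onto $I_P(|\cdot|^t)$, followed by $N(|\cdot|^t)$. Thus $N$ is holomorphic at $\chi$, a contradiction.
\end{proof}

\subsection{The point $s=-1/2$}
At this point, a string of level $\ell$ and top $t$ can give a pole only if $t\le\ell/2-1$. In computing $J$, we use standard coordinates $e_i$ for the roots of $G$.

\begin{prop}\label{half}
We have $s\ne-1/2$.
\end{prop}

\begin{proof}
Suppose that $s=-1/2$.

\emph{Classical types.} Let $\Phi$ have type $B_n$, $C_n$ or $D_n$. Up to isogeny, $M^\vee$ is the product of $\mathrm{GL}_k$ and a classical group of rank $m=n-k$. The standard representation of the latter is, respectively,
\[
U=V_{2m+1},\qquad V_{2m},\qquad V_{2m-1}+V_1.
\]
If $m=0$ in type $C$ or $D$, then $q=2$ and level two does not occur. Otherwise level one is $V_k\otimes U$. Level two is $\Sym^2V_k$ in type $C$, and $\wedge^2V_k$ in types $B,D$. The first $k$ coordinates of $\mu_{1/2}$ are $\frac k2,\frac k2-1,\dots,1-\frac k2$.

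In the following cases the nonzero terms of $J(1/2)$ come from the listed roots:
\begin{itemize}
\item type $B$, $m=0$: none for odd $k$, and $2e_1$, $e_1+e_{k/2+1}$ for even $k$;
\item type $C$, $k=1$: $e_1$, $e_1+e_n$;
\item type $D$, $k=2$: $e_1+e_2$, $e_1+e_{n-1}$.
\end{itemize}
Each pair contributes $1$ and $-1$ in some order. So $J(1/2)=0$, contrary to Lemma~\ref{bad}.

In the remaining cases $m\ge1$, and Lemma~\ref{integral} forces $q=1$. Thus $k\ge2$, and $k$ is even in types $B,D$ and odd in type $C$. Level two contains $V_1$, so $L(1,\chi^2)$ is a factor of $d$. Make the first cut in \eqref{cuts}. At level two, exactly one top is $0$ and the others are positive. At level one, no top is $\le-1/2$ unless $V_{k-1}$ is a string of $U$.

In that exceptional situation, $k=2m+2$, $2m+1$ or $2m$, respectively. Cut the classical factor down to $\mathrm{GL}_m$ instead. Then $U$ becomes $V_m[c]+V_m[-c]$, together with $V_1[0]$ in type $B$, where $c=\frac{m+1}2,\frac m2,\frac{m-1}2$. The smallest top at level one is $\frac{k-m}2-c=\frac12$, and level two is unchanged. In every case some cut gives $\ord d_\beta(\chi)\le\ord d(\chi)$.

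\emph{Exceptional types.} Lemma~\ref{unip} excludes all the cases in its table. For $(E_6,1)$, $(E_6,6)$ and $(E_7,j)$ with $j=2,4,5,7$, we have $q=2$. In these cases either level two does not occur or Lemma~\ref{integral} applies.

For $(E_6,3)$, $(E_6,5)$, $(E_7,6)$, $(E_8,3)$ and $(E_8,4)$, cut the factor $A_1$ of $M$. It acts trivially on the even levels. The odd levels are $V_2\otimes U$, where $U$ is one of
\[
\wedge^2V_5,\quad V_{11}+V_5,\quad\wedge^2V_7,\quad V_7,\quad V_3\otimes V_5,\quad V_3.
\]
None of these contains $V_1$. So $U[\frac12]+U[-\frac12]$ has the same tops as $V_2\otimes U$, and $d_\beta=d$. Three cases remain.

For $(F_4,4)$, the integral roots form a system $C_4$, in which $\mu_{1/2}=(1;3,2,1)$. Only $2e_1$ and $e_1+e_4$ contribute, and $J(1/2)=1-1=0$.

For $(F_4,1)$, we have $\mu_{1/2}=(\frac12;\frac52,\frac32,\frac12)$. The roots $e_1$, $e_1+e_4$ and $\frac12(1,1,-1,1)$ give
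\[
J(1/2)=1-1+1=\kappa(-1/2).
\]
Hence $F=\R$. Level two is $V_1$ and is unchanged by any cut. At level one, the cut $C_2$ has a single negative top, from $V_5[-\frac52]$. It gives a pole only for even $\chi$. The negative tops for the cut $2A_1$ come from $V_2[-4]$ and $V_2[-2]$. They give poles only for odd $\chi$. So $\chi$ is not bad.

For $(E_8,6)$, the integral roots form a system $D_8$, in which $\mu_{1/2}=(2,1,0;4,3,2,1,0)$. The roots $e_1+e_2$, $e_1+e_3$, $e_2+e_3$, $e_1+e_6$ and $e_2+e_7$ give
\[
J(1/2)=1-3+3+3-3=\kappa(-1/2).
\]
Again $F=\R$. Levels two and four are $V_3\otimes(V_9+V_1)$ and $\wedge^2V_3$. Cut $V_3$ as $V_2[\frac12]+V_1[-1]$. The only factors of $d_\beta$ with $t\le\ell/2-1$ at these levels are
\[
L(0,\chi^2),\qquad L(1,\chi^4),\qquad L(2,\chi^4).
\]
The first two take the finite value $\Gamma_\R(-1)$, and the third is a factor of $d$. So $\chi$ is not bad.
\end{proof}

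\subsection{The points $s\ge1/2$}
We now know that $F=\R$, $s\ge1/2$ and $\kappa(s)>0$. Since $\chi$ is bad, every $d_\beta$ has a pole at $\chi$.

\begin{prop}\label{right}
We are in the case $(E_8,2)$, and $\chi=|\cdot|^{1/2}$.
\end{prop}

\begin{proof}
Suppose that level one is $V_k\otimes U$, where $V_k$ is the standard representation of a factor $A_{k-1}$ with $k\ge2$. For the first cut in \eqref{cuts}, all shifts at level one are $\ge-1/2$. Level one generates $\fu_P^\vee$ and shifts are additive, so all shifts at level $\ell$ are $\ge-\ell/2$. Thus $d_\beta$ is regular for $s\ge1/2$. This excludes all interior nodes, as well as $(B_n,n)$ and $(G_2,1)$.

A top $t\ge-1$ gives no pole for $s>0$. All tops satisfy this bound for the following cuts:
\begin{itemize}
\item $A_{n-2}$ at the remaining end nodes of $B_n,C_n,D_n$;
\item $A_4$ for $(E_6,1)$ and $(E_6,6)$, with negatively shifted part $V_5[-3]$;
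\item $A_4$ for $(E_6,2)$, with negatively shifted part $(V_7+V_3)[-\frac32]$;
\item $D_5$ for $(E_7,1)$, with negatively shifted part $(V_{11}+V_5)[-\frac52]$;
\item $C_2$ for $(F_4,1)$, with negatively shifted part $V_5[-\frac52]$.
\end{itemize}
In the first item, the smallest tops at node $1$ are $-1,-\frac12,0$, respectively. At the other end nodes of $C_n,D_n$, the first cut in \eqref{cuts} has shifts $\ge-1$.

The table treats all remaining end nodes. For each cut it lists the summands that contain a top $<-1$, and the resulting factors of $d_\beta$. A prime marks a summand of level two; all others have level one.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{case}&\text{cut}&\text{summands}&\text{factors}\\\hline
(F_4,4)&A_2&V_1[-3]&L(-2,\chi)\\
&2A_1&V_2[-\frac52],\ V_2[-\frac52]'&L(-1,\chi)L(-1,\chi^2)\\\hline
(E_7,2)&A_5&\wedge^2V_6[-2]&L(-1,\chi)\\
&A_3A_2&V_4[-\frac92]&L(-2,\chi)\\\hline
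(E_7,7)&D_5&(V_9+V_1)[-4]&L(-3,\chi)\\
&A_5&V_6[-\frac{11}2]&L(-2,\chi)\\\hline
(E_8,1)&A_6&V_7[-\frac{15}2],\ \wedge^3V_7[-\frac32]&L(-\frac72,\chi)L(-\frac12,\chi)\\
&D_5A_1&(V_{11}+V_5)[-\frac{11}2],\ V_2[-\frac{11}2]'&L(-\frac52,\chi)L(-4,\chi^2)\\\hline
(E_8,8)&E_6&V_1[-\frac{27}2],\ (V_{17}+V_9+V_1)[-\frac92]&L(-\frac{25}2,\chi)L(-\frac72,\chi)\\
&D_6&(V_{11}+V_1)[-\frac{17}2]&L(-\frac{15}2,\chi)L(-\frac52,\chi)\\\hline
(G_2,2)&\varnothing&V_1[-\frac32]&L(-\frac12,\chi)\\\hline
(E_8,2)&A_6&\wedge^3V_7[-\frac32]&L(-\frac12,\chi)
\end{array}
\]
Here $\wedge^2V_6=V_9+V_5+V_1$ and $\wedge^3V_7=V_{13}+V_9+V_7+V_5+V_1$.

Over $\R$, the factors $L(t,\chi)$ and $L(t',\chi)$ have no common pole when $t-t'$ is odd. So the two cuts have no common pole with $s>0$ in the first three cases.

For $(E_8,1)$, a common pole has $s=1/2$. The two levels are
\[
V_{22}+V_{16}+V_{12}+V_{10}+V_4\qquad\text{and}\qquad V_{13}+V_1,
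\]
so $\kappa(1/2)=0$. For $(E_8,8)$, a common pole has $s\le7/2$. The levels are $V_{28}+V_{18}+V_{10}$ and $V_1$, so $\kappa$ vanishes on $(0,9/2)$. For $(G_2,2)$, the pole has $s=1/2$. The levels are $V_4$ and $V_1$, so $\kappa(1/2)=0$.

Only the last row is left, and its only pole with $s>0$ is $\chi=|\cdot|^{1/2}$.
\end{proof}

To exclude this point, we need one fact about $D_7$.

\begin{lemma}\label{D7}
Let $G'$ be the split simply connected real group of type $D_7$, and let $P'$ have Levi type $A_6$. The image $\tau$ of the corresponding operator $N(|\cdot|^4)$ satisfies $\Dim\tau\le25$.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{ss:bern} for $G'$. Then $\varrho=6$ and
\[
a(|\cdot|^t)=\Gamma_\R(t-1)\Gamma_\R(t-3)\Gamma_\R(t-5).
\]
By the induction hypothesis, the distribution $|\Delta|^z$ is holomorphic at $z=-2$ and $z=-4$. Up to a nonzero scalar, $|\Delta|^{-2}$ is the kernel of $N(|\cdot|^4)$.

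Let $\mathrm{Pf}\in U(\fu_{\bar P'})$ be the $4\times4$ Pfaffian of the standard Levi subalgebra $D_4$. The vector $\mathrm{Pf}\cdot m_{-2}$ is singular. This is the conformal covariance of the Laplacian in six variables. Since $\fu_{\bar P'}$ is abelian, $\mathrm{Pf}$ kills the simple quotient of $\mathsf M(-2)$. So does the adjoint module $Y\simeq\wedge^4\C^{14}$ that it generates.

For $u\in Y$, write $r(u)|\Delta|^z=p_u(g,z)|\Delta|^{z-2}$, with $p_u$ polynomial. The derivatives of the left side at $g=1$ are the numbers $\langle u'um_z,m_z\rangle$, and they vanish at $z=-2$. Hence $p_u(g,-2)=0$. Holomorphy at $-4$ now gives $r(u)|\Delta|^{-2}=0$ as a distribution.

Thus $Y$ kills $\tau$. The symbols of $Y$ define the variety $\{x\in\mathfrak{so}_{14}:x\wedge x=0\}$ of skew matrices of rank at most two. It has dimension $25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
It remains to show that $\chi=|\cdot|^{1/2}$ is not bad for $(E_8,2)$. The three levels are
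\begin{gather*}
\wedge^3V_8=V_{16}+V_{12}+V_{10}+V_8+V_6+V_4,\\
\wedge^6V_8=V_{13}+V_9+V_5+V_1,\qquad V_8.
\end{gather*}
Hence $\ord a(\chi)=3$, $\ord a(\chi^+)=2$ and $\kappa(1/2)=2$. By \eqref{bern2}, the kernel at the bad point $\chi$ has a pole of order exactly four. Its leading coefficient is
\[
T=\sum_j\langle g^{-1}v,v_j\rangle\,r(u_j')T^+,
\]
where $u_j'\in U(\mathfrak g)$ and $T^+$ is a multiple of the kernel of $N(\chi^+)$.

Let $\pi\ne0$ and $\pi^+$ be the images of the intertwining operators with kernels $T$ and $T^+$. These images consist of right convolutions of the kernels with test functions. So a two-sided ideal kills an image exactly when it kills the kernel under $r$. The functions $\langle g^{-1}v,v_j\rangle$ lie in a finite-dimensional module. The formula for $T$ and Lemma~\ref{unip} therefore give
\[
184\le\Dim\pi\le\Dim\pi^+.
\]

Now use the cut $V_8=V_7[-\frac12]+V_1[\frac72]$ from the table. Its factor $d_\beta$ is regular at $\chi^+$. So $N(\chi^+)$ is the restriction of a product of holomorphic operators of relative rank one. One of them belongs to the summand $\wedge^5V_7[1]$ of level two. Its Levi subgroup has type $D_7$, and its character is $(\chi^+)^2|\cdot|=|\cdot|^4$.

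It follows that $\pi^+$ is a subquotient of a representation induced from a twist of the module $\tau$ of Lemma~\ref{D7}. The unipotent radical of the inducing parabolic subgroup has dimension $78$. Thus
\[
\Dim\pi^+\le25+2\cdot78=181.
\]
This contradiction shows that no bad character exists, and the induction is complete.
\end{proof}

\section{Local Applications}\label{s6}

Let $P$ be arbitrary. For unramified $\chi$, let $\varphi^\circ(\chi)$ be the spherical vector with value $d_P(\chi)$ on $K$. For all other $\chi$, put $\varphi^\circ(\chi)=0$. The \emph{basic function} is the inverse Mellin transform of $\varphi^\circ$.

\begin{cor}
We have $\cS(X_P^\circ(F))\subseteq\cS(X_P(F))$. The basic function equals $\sum_{Q\in\cP(M)}\cF_{P|Q}f_Q$ for suitable $f_Q\in\cS(X_Q^\circ(F))$.
\end{cor}

\begin{proof}
By Stirling's formula, $\varphi^\circ$ is rapidly decreasing. By the Gindikin--Karpelevich formula, $N_{Q|P}$ preserves the normalized spherical vector. So $\varphi^\circ$ is good by \eqref{fourier}. Both assertions now follow from Theorem~\ref{main1}.
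\end{proof}

For $F=\R$, the next property is the hypothesis under which Hsu defines the Weyl algebra of $X_P$ in \cite[\S2]{Hsu2}. He proved it outside types $E$ and $F$ \cite[Proposition~7.2]{Hsu1}.

\begin{thm}
Let $G$ be simple and $P$ maximal. Then $\cS(X_P(F))$ is stable under multiplication by regular functions on $X_P$ and by their complex conjugates.
\end{thm}

\begin{proof}
The regular functions are generated by $x(g)=\langle g^{-1}v,\xi\rangle$, with $\xi\in V$. If $f$ has the good Mellin transform $\varphi$, then $xf$ has Mellin transform $\varphi'(\chi)=x\varphi(\chi^+)$. This section is rapidly decreasing. Also $\varphi'/d$ is holomorphic, because $\ord d(\chi^+)\le\ord d(\chi)$. We must show that $R\varphi'/a$ is holomorphic.

If $\re s\ge-1$, then $d$ is regular at $\chi^+$. So $\varphi'$ is holomorphic at $\chi$, and Theorem~\ref{main2} applies.

Suppose that $\re s<-1$. In \eqref{kernel}, expand
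\[
x(k)=\sum_j\langle gk^{-1}v,v_j\rangle\langle g^{-1}v_j,\xi\rangle,
\]
and use the transpose of \eqref{bern1}. This gives
\[
R(\chi)\varphi'(\chi)=\partial(s)\,R(\chi^+)\varphi(\chi^+),
\]
where $\partial(s)$ is a differential operator on $G(F)$ that depends linearly on the $u_j(s)$. By Lemma~\ref{bbound}, it is regular at $s$. The pole order is therefore at most $\ord a(\chi^+)\le\ord a(\chi)$.

For $F=\C$, the same argument with $s'$ treats $\bar x$.
\end{proof}

\end{document}
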